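\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}
\title{Why are surface braid groups not K\"ahler?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arapura proved that a pure braid group of a Riemann surface on two or
more strands is not the fundamental group of a compact K\"ahler
manifold, apart from two finite examples. We give a short proof, in
which the only theorem needed from K\"ahler geometry is the Hodge
decomposition of $H^1$.
\end{abstract}

\maketitle

In 2020, Arapura \cite[thm 2.1]{arapura} determined which pure braid
groups of Riemann surfaces are K\"ahler, that is, which of them occur
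as fundamental groups of compact K\"ahler manifolds. Write $C_n(X)$
for the space of ordered $n$-tuples of distinct points of a Riemann
surface $X$, and $P_n(X)=\pi_1(C_n(X))$. For $n\ge 2$, the only
K\"ahler ones are the finite groups $P_2(\PP^1)$ and $P_3(\PP^1)$.
His proof, which is the only one we know of, draws on three structure
theorems. The plane, the sphere and most open surfaces are handled by
the theorem of Arapura, Bressler and Ramachandran \cite{abr} on
quotients with infinitely many ends. The torus and $\C^*$ are handled
by Beauville's description of cohomology jump loci \cite{beauville}.
Compact surfaces of higher genus are handled by the
Beauville-Catanese-Siu fibration theorem \cite[thm 4.3]{catanese}.
The last two arguments also require a computation of the twisted first
cohomology of $P_n(X)$, based on Totaro's description \cite{totaro} of
the Leray spectral sequence of $C_n(X)\subset X^n$.

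This note proves the full statement, theorem~\ref{thm:main} below,
with none of these ingredients. The obstruction that replaces them is
that a nonzero class $c$ on a compact K\"ahler manifold, represented by
a holomorphic form, has $c\cup\bar c\ne 0$. Here is how it applies when
$X$ is compact of genus at least $2$. If $M$ is compact K\"ahler with
fundamental group $P_n(X)$, the first two strands give a continuous map
$M\to C_2(X)$. Twist the coefficients by a character of large order
coming from one of the two factors $X$. Then \emph{all} of $H^1(M)$
comes from that factor, so each factor supplies a twisted holomorphic
$1$-form, although the map is merely continuous. The product $c$ of
these two classes is nonzero, essentially by the K\"unneth formula. But
$c\cup\bar c$ comes from $H^4(C_2(X))=0$. For the other surfaces, an
open surface $Y$ takes the place of $C_2(X)$, and a single $1$-form
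contradicts $H^2(Y)=0$.

Several of the ideas are borrowed. The use of $H^4(C_2(X))=0$ is
Arapura's \cite[thm 1.1(C)]{arapura}; he applies it to a holomorphic
map produced by the fibration theorem. The eigenspace argument of
lemma~\ref{lemma:generic} is standard, and appears for other purposes
in \cite[\S 1]{arapura} and \cite[V 1.10]{arapura97}. Cup product
obstructions for K\"ahler groups go back at least to Johnson and Rees
\cite{jr}, and detecting wedge products of holomorphic $1$-forms in
cohomology is the starting point of Catanese's isotropic subspace
theorem \cite{catanese91}. Related restrictions on surjections with
finitely generated kernel can be found in \cite[\S 7]{catanese} and
\cite{arapura17}. The maps to $Y$ are classical, see for instance
\cite{bmpp}. Our contribution is to combine these ideas so that no
holomorphic map has to be constructed, and the cohomology of $P_n(X)$
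does not have to be computed.

All manifolds and Riemann surfaces are connected, and maps between
them are only assumed continuous. A Riemann surface has \emph{finite
type} if it is homeomorphic to a compact one with a finite, possibly
empty, set removed. The Euler characteristic is denoted by $\chi$.

\section{Some facts about twisted cohomology}

By a \emph{character} of a manifold $T$, we mean a homomorphism
$\rho:\pi_1(T)\to\C^*$ of finite order. We write $H^k(T,\rho)$ for the
cohomology of the corresponding rank one local system $\C_\rho$, and
we keep the same letter for a pullback of $\rho$ when the map is clear.
A class $c\in H^k(T,\rho)$ has a conjugate
$\bar c\in H^k(T,\bar\rho)$. Since $\rho\bar\rho=1$, we obtain an
untwisted class $c\cup\bar c\in H^{2k}(T,\C)$, whose formation commutes
with pullback.

Call a map of manifolds \emph{good} if the induced homomorphism of
fundamental groups is surjective with finitely generated kernel. A
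composite of good maps is good, because its kernel is an extension of
one of the two kernels by the other.

\begin{lemma}\label{lemma:generic}
Let $f:T\to Z$ be a good map, with $Z$ aspherical. For every character
$\rho$ of $Z$ of sufficiently large order,
$$f^*:H^k(Z,\rho)\to H^k(T,\rho)$$
is bijective for $k=1$ and injective for $k=2$.
\end{lemma}

\begin{proof}
The homotopy fibre $F$ of $f$ is connected, and $\pi_1(F)=\ker f_*$
because $\pi_2(Z)=0$. So $V=H^1(F,\C)$ is a finite dimensional
representation of $\pi_1(Z)$. The five term exact sequence of the
fibration reads
$$0\to H^1(Z,\rho)\to H^1(T,\rho)\to (V\otimes\C_\rho)^{\pi_1(Z)}
\to H^2(Z,\rho)\to H^2(T,\rho).$$
The middle term is the $\rho^{-1}$-eigenspace of $V$. Eigenspaces of
distinct characters are linearly independent, so this term vanishes
for all but finitely many $\rho$.
\end{proof}

Now let $M$ be a compact K\"ahler manifold. The degree one Hodge
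decomposition \cite[chap 0, \S 7]{gh} says that $H^1(M,\C)$ is the
direct sum of the space of closed holomorphic $1$-forms and its
conjugate. In particular, $b_1(M)$ is even.

By de Rham's theorem, $H^*(M,\rho)$ is computed by the forms $\gamma$
on the universal cover $\tilde M$ such that $g^*\gamma=\rho(g)\gamma$
for all $g\in\pi_1(M)$, and cup product is given by wedge product. Call
a class \emph{holomorphic} if it is represented by a closed holomorphic
form of this kind. A cup product of holomorphic classes is holomorphic.

\begin{lemma}\label{lemma:hodge}
Let $\rho$ be a character of a compact K\"ahler manifold $M$.
\begin{enumerate}
\item[(A)] If $H^1(M,\rho)\ne 0$, then $H^1(M,\rho)$ or
$H^1(M,\bar\rho)$ contains a nonzero holomorphic class.
\item[(B)] If $c\in H^k(M,\rho)$ is holomorphic and nonzero, then
$c\cup\bar c\ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite cover $M'=\tilde M/\ker\rho$ is compact K\"ahler. Thus
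$H^1(M',\C)=\Omega\oplus\overline{\Omega}$, where $\Omega$ is its space
of closed holomorphic $1$-forms. The deck group is finite and preserves
both summands. Taking $\rho$-eigenspaces gives
$$H^1(M,\rho)=\Omega_\rho\oplus\overline{\Omega_{\bar\rho}},$$
where subscripts denote eigenspaces. This implies A.

For B, let $\gamma\neq 0$ be a holomorphic form representing $c$, let
$\omega$ be the K\"ahler form, and let $d=\dim_\C M\ge k$. The form
$\gamma\wedge\bar\gamma$ descends to $M$ and represents $c\cup\bar c$.
As $\gamma$ has type $(k,0)$, expansion in a unitary coframe shows that
$i^{k^2}\gamma\wedge\bar\gamma\wedge\omega^{d-k}$ is a positive
constant times $|\gamma|^2\omega^d$. Its integral over $M$ is therefore
positive. Since $\omega$ is closed, $\gamma\wedge\bar\gamma$ is not
exact, by Stokes' theorem.
\end{proof}

\begin{prop}\label{prop:forms}
Let $f:M\to Y$ be a good map from a compact K\"ahler manifold to a
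Riemann surface of finite type with $\chi(Y)<0$. For every sufficiently
large integer $N$, there are a character $\rho$ of $Y$ of order $N$ and
a class $a\in H^1(Y,\rho)$ such that $f^*a$ is holomorphic and nonzero.
\end{prop}

\begin{proof}
The group $\pi_1(Y)$ maps onto $\Z$, so $Y$ has a character $\rho$ of
order $N$. Twisting by $\rho$ does not change the Euler characteristic,
so $\dim H^1(Y,\rho)\ge-\chi(Y)>0$. Since $Y$ is aspherical and $N$ is
large, lemma~\ref{lemma:generic} shows that $f^*$ gives isomorphisms
$$H^1(Y,\rho)\cong H^1(M,\rho),\qquad
H^1(Y,\bar\rho)\cong H^1(M,\bar\rho).$$
Now apply lemma~\ref{lemma:hodge}(A), and replace $\rho$ by $\bar\rho$
if necessary.
\end{proof}

We obtain a direct proof of the following special case of the theorem
of \cite{abr}.

\begin{cor}\label{cor:open}
A compact K\"ahler manifold has no good map to a noncompact Riemann
surface $Y$ of finite type with $\chi(Y)<0$.
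\end{cor}

\begin{proof}
Given such a map $f$, take $a$ as in the proposition. Then
$f^*(a\cup\bar a)\ne0$ by lemma~\ref{lemma:hodge}(B), whereas
$a\cup\bar a\in H^2(Y,\C)=0$.
\end{proof}

\section{Only two pure surface braid groups are K\"ahler}

\begin{thm}[Arapura]\label{thm:main}
Let $X$ be a Riemann surface and let $n\ge 2$. If $P_n(X)$ is K\"ahler,
then $X=\PP^1$ and $n\in\{2,3\}$.
\end{thm}

\begin{rmk}
Both exceptions occur: $P_2(\PP^1)=1$ and $P_3(\PP^1)=\Z/2\Z$ are the
fundamental groups of $\PP^1$ and of an Enriques surface.
\end{rmk}

\begin{cor}
The same statement holds for the full braid group
$B_n(X)=\pi_1(C_n(X)/S_n)$.
\end{cor}

\begin{proof}
A compact K\"ahler manifold with fundamental group $B_n(X)$ has a
finite cover with fundamental group $P_n(X)$.
\end{proof}

We turn to the proof of the theorem. From now on, suppose that $n\ge2$
and that $M$ is a compact K\"ahler manifold with
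$\pi_1(M)\cong P_n(X)$.

By Fadell and Neuwirth \cite{fn}, forgetting a point defines a fibre
bundle
\begin{equation}\label{eq:FN}
C_{k+1}(X)\to C_k(X)
\end{equation}
whose fibre is $X$ with $k$ points removed. The fibres are connected,
so $\pi_1(X)$ is a quotient of $\pi_1(M)$, and hence is finitely
generated. By the classification of surfaces \cite{richards}, this
means that $X$ has finite type. The fibres of \eqref{eq:FN} then have
finitely generated fundamental groups as well. Consequently, \emph{all
coordinate projections $C_m(X)\to C_k(X)$, $1\le k\le m$, are good},
and all the groups $P_k(X)$ are finitely generated.

If $Z$ is an aspherical manifold, every homomorphism
$\pi_1(M)\to\pi_1(Z)$ is induced by a map \cite[prop 1B.9]{hatcher}.
So for such a $Z$, \emph{a good map $C_n(X)\to Z$ yields a good map
$M\to Z$}. We use this first with $Z$ an open surface, and then with
$Z=C_2(X)$.

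\begin{lemma}\label{lemma:easy}
Theorem~\ref{thm:main} is true if $X$ is noncompact, a sphere or a
torus.
\end{lemma}

\begin{proof}
If $\chi(X)<0$, then $X$ is noncompact, and the good map $C_n(X)\to X$
contradicts corollary~\ref{cor:open}. Otherwise, since $P_n(X)$ only
depends on the homeomorphism type of $X$, we may assume that $X$
appears in the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
X & k & Y & q:C_{k+1}(X)\to Y\\ \hline
\C^*\text{ or }S^1\times S^1 & 1 & X-\{1\} & x_1^{-1}x_2\\
\C & 2 & \C-\{0,1\} & (x_3-x_1)/(x_2-x_1)\\
\PP^1 & 3 & \C-\{0,1\} & \text{cross ratio of }x_1,x_2,x_3,x_4
\end{array}
$$
In each row, $Y$ is noncompact with $\chi(Y)=-1$. Solving for $x_{k+1}$
shows that $(x_1,\ldots,x_k,q)$ is a homeomorphism
$C_{k+1}(X)\cong C_k(X)\times Y$, so $q$ is good. If $n>k$, the good
map $C_n(X)\to C_{k+1}(X)\to Y$ contradicts corollary~\ref{cor:open}.
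The cases with $2\le n\le k$ are the two exceptions in the theorem,
and $P_2(\C)=\pi_1(\C\times\C^*)=\Z$. The latter is impossible because
$b_1(M)$ is even.
\end{proof}

Only one case is left.

\begin{prop}\label{prop:closed}
Theorem~\ref{thm:main} is true if $X$ is compact of genus at least $2$.
\end{prop}

\begin{proof}
Let $Z=C_2(X)=X^2-\Delta$, where $\Delta$ is the diagonal, and let
$p_1,p_2:Z\to X$ be the projections. By \eqref{eq:FN}, $Z$ is a bundle
with aspherical base and fibre, so it is aspherical. Therefore we have
a good map $f:M\to Z$, and the maps $f_i=p_i\circ f$ are also good.

Choose $N$ beyond the bounds given by lemma~\ref{lemma:generic} for
$f$, and by proposition~\ref{prop:forms} for $f_1$ and $f_2$. We get
characters $\rho_1,\rho_2$ of $X$, of orders $N$ and $N+1$
respectively, and classes $a_i\in H^1(X,\rho_i)$ such that each
$f_i^*a_i$ is holomorphic and nonzero. Let $\tau$ be the character
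$(g_1,g_2)\mapsto\rho_1(g_1)\rho_2(g_2)$ of $X^2$, and put
$$c=p_1^*a_1\cup p_2^*a_2\in H^2(Z,\tau).$$

We claim that $f^*c\ne0$. The class $c$ is the restriction of the cross
product $a_1\times a_2\in H^2(X^2,\tau)$, which is nonzero by the
K\"unneth formula. In the Gysin sequence
$$H^0(\Delta,\tau)\to H^2(X^2,\tau)\to H^2(Z,\tau),$$
the first group vanishes, since $\tau|_\Delta=\rho_1\rho_2$ is
nontrivial, the two orders being different. So $c\ne0$. Next,
$(\tau|_Z)^{N+1}=p_1^*\rho_1$ has order $N$, because $p_1$ is
surjective on fundamental groups. Thus $\tau|_Z$ has order at least
$N$, and lemma~\ref{lemma:generic} gives the claim.

The class $f^*c=f_1^*a_1\cup f_2^*a_2$ is holomorphic, so
$f^*(c\cup\bar c)\ne0$ by lemma~\ref{lemma:hodge}(B). But $c\cup\bar c$
lies in $H^4(Z,\C)$, which is zero because $Z$ is a connected
noncompact manifold of real dimension $4$. This contradiction proves
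the proposition, and with it the theorem.
\end{proof}

\begin{rmk}
Except in the case of $P_2(\C)=\Z$, we only used the existence of a
surjection $\pi_1(M)\to P_n(X)$ with finitely generated kernel. So no
K\"ahler group admits such a surjection, when $n\ge 2$ and $P_n(X)$ is
not one of the cyclic groups $P_2(\PP^1)$, $P_3(\PP^1)$, $P_2(\C)$.
\end{rmk}

\end{document}
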